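\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Parallelogram Tilings, Circles and a Count of Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frettl\"oh and Harriss proved that a tiling of the plane by finitely many
shapes of parallelograms shows only finitely many tile orientations. We give
a short proof by double counting along a large circle. It also reduces the
bound on the number of orientations from exponential to linear.
\end{abstract}

\maketitle

\section{Introduction}

The rhombs of a Penrose tiling have their edges in five directions
\cite{dB}. The Pinwheel Tiling \cite{Ra}, by contrast, is made of congruent
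triangles which point in infinitely many directions. Frettl\"oh and Harriss
\cite[Theorem~2.5]{FH} showed that no finite set of parallelograms can
imitate the Pinwheel Tiling in this respect.

Their proof, the only earlier one known to us, is based on Conway's
\emph{worms} (see \cite{GS}), the chains of tiles joined along parallel
edges. Three lemmas on cones, loops and crossings prepare a Travel Lemma,
which bounds the number of worms needed to get from one tile to another. That
lemma is proved by a case analysis of a spiral of worms. For $m$ shapes with
smallest angle $\alpha$, the resulting bound on the number of orientations
has order $(2m)^{\lceil 2\pi/\alpha\rceil}$.

The proof given here uses none of these lemmas, and it never compares two
worms. The idea is to go once around a large circle, splitting the motion
within each tile into its components along the edges. The total length of
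the components is at most a constant times the radius. A single worm with
edge direction $\theta$ forces a fixed share of this amount to fall on the at
most $2m$ directions which can share a tile with $\theta$. So there is room
for only boundedly many $\theta$.

The splitting into components is well known. It is de Bruijn's lift of a
rhomb tiling to a surface in a space of higher dimension \cite{dB}; see also
\cite{Th,BMS}, and \cite[Section~2.2]{BR} for its Lipschitz property. In those
settings the number of directions is finite from the outset, whereas we use
the lift to prove that it is finite. Chains of parallelograms which need not
share whole edges appear in the work of Kannan and Soroker \cite{KS} and of
Kenyon \cite{Ke} on tilings of polygons. All that we need is proved below.

The rest of this section fixes the notation. Section~2 consists of two lemmas
and the main result, Theorem~\ref{thm:main}. Section~3 comments on the bound
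and on the hypotheses.

A \emph{parallelogram tiling} is a set of closed, nondegenerate
parallelograms, the \emph{tiles}, which cover $\R^2$ and have disjoint
interiors. Its \emph{prototiles} are the congruence classes of its tiles. Two
tiles have the same \emph{orientation} if they are translates of each other.

\medskip
\noindent{\bf General Assumption:} $\T$ is a parallelogram tiling with
$m<\infty$ prototiles, and $\alpha$ is the smallest of their interior angles.
Tiles are not required to meet vertex-to-vertex.
\medskip

Since the tiles have bounded diameters, and areas bounded away from zero,
$\T$ is \emph{locally finite}: a bounded set meets only finitely many tiles.

\begin{definition}
A \emph{direction} is a line through the origin. It \emph{occurs} in $\T$ if
it is parallel to an edge of a tile. Two directions are \emph{neighbours},
written $\varphi\sim\theta$, if they enclose an angle equal to an interior
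angle of some prototile.
\end{definition}

This relation is symmetric. Each direction has at most $2m$ neighbours,
because a prototile with angles $\beta$ and $\pi-\beta$ contributes only the
two lines obtained by rotating it through $\pm\beta$.

\begin{definition}
Let $x,y\in\R^2$. Cut the segment from $x$ to $y$ into finitely many pieces,
each contained in a tile. Write each piece, regarded as a vector, as the sum
of two \emph{components} parallel to the edges of its tile. For a direction
$\varphi$, let $h_\varphi(x,y)\in\R^2$ be the sum of all components parallel
to $\varphi$.
\end{definition}

The choices do not matter. Subdividing a piece changes nothing, by linearity.
A piece contained in two tiles runs along an edge of each, so in either tile
its components are itself and $0$. Note that
$h_\varphi(y,x)=-h_\varphi(x,y)$, and that for given $x,y$ only finitely many
$h_\varphi(x,y)$ are nonzero.

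\section{Proof of the Main Result}

We begin with the two standard properties of the lift.

\begin{lemma}[Lift Lemma]\label{lem:lift}
Let $x,y,z\in\R^2$. Then
\begin{enumerate}
\item[(a)] $h_\varphi(x,z)=h_\varphi(x,y)+h_\varphi(y,z)$ for every direction
$\varphi$;
\item[(b)] $\sum_\varphi\|h_\varphi(x,y)\|\le\|y-x\|/\sin(\alpha/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for collinear points. Otherwise the tiles cut the triangle
$xyz$ into finitely many convex polygons. Within one tile, $h_\varphi(p,q)$
is a linear function of $q-p$. So the sum of $h_\varphi$ over the sides of
each polygon, taken counterclockwise, is $0$. When these sums are added, the
segments inside the triangle cancel, and we are left with
$h_\varphi(x,y)+h_\varphi(y,z)+h_\varphi(z,x)=0$.

(b) If the components $a,b$ of a piece are nonzero, they enclose an angle of
at most $\pi-\alpha$. Projecting onto its bisector gives
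$\|a+b\|\ge(\|a\|+\|b\|)\sin(\alpha/2)$, and this also holds if $a$ or $b$ is
zero. Now sum over the pieces.
\end{proof}

Next we follow one worm until both of its ends reach $C_R$, the circle of
radius $R$ about the origin.

\begin{lemma}[Worm Lemma]\label{lem:worm}
If $\theta$ occurs in $\T$, then there is $c\ge0$ such that for every $R>c$
there are points $p,q\in C_R$ with
\[ \sum_{\varphi\sim\theta}\|h_\varphi(p,q)\|\ge 2(R-c). \]
\end{lemma}

\begin{proof}
Let $\theta$ be horizontal. Choose a point $x_0$ on a horizontal edge, other
than the right endpoint of that edge, and put $c=\|x_0\|$. By local
finiteness, a short segment running to the right from $x_0$ lies in the
bottom edge of one tile and in the top edge of another. Cross the upper tile
from $x_0$, parallel to its non-horizontal edges. We arrive at a point $x_1$
on its top edge, again not the right endpoint, so the step can be repeated.
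Doing the same downwards, we get an ascending polygonal line
$W=\ldots x_{-1}x_0x_1\ldots$

Each step of $W$ crosses a different tile, so both halves of $W$ are
unbounded, by local finiteness. Hence the lower half contains a point
$p\in C_R$ and the upper half a point $q\in C_R$. The part of $W$ from $p$ to
$q$ passes through $x_0$, so its length is at least $2(R-c)$.

Each segment of this part lies in a tile with horizontal edges, and is
parallel to the other edge direction of that tile, which is a neighbour of
$\theta$. By Lemma~\ref{lem:lift}(a), $h_\varphi(p,q)$ is therefore the
vector sum of the segments parallel to $\varphi$. These all point upwards, so
their lengths add. Thus $\sum_{\varphi\sim\theta}\|h_\varphi(p,q)\|$ equals
the length of $W$ from $p$ to $q$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\T$ be a parallelogram tiling with $m<\infty$ prototiles and smallest
interior angle $\alpha$. Then at most
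\[ N=\frac{\pi m}{\sin(\alpha/2)} \]
directions occur in $\T$, and every prototile has at most $2N$ orientations
in $\T$.
\end{theorem}

\begin{proof}
Let $\theta_1,\ldots,\theta_n$ be distinct directions occurring in $\T$. Let
$c$ be the largest of their constants in Lemma~\ref{lem:worm}, let $R>c$, and
let $p_j,q_j\in C_R$ be the points obtained for $\theta_j$. List these $2n$
points, with any repetitions, in their order around the circle as
$z_1,\ldots,z_{2n}$. Put $z_{2n+1}=z_1$ and
\[ \ell_\varphi=\sum_{i=1}^{2n}\|h_\varphi(z_i,z_{i+1})\|. \]
The closed polygon $z_1\ldots z_{2n}z_1$ has length at most $2\pi R$, so
Lemma~\ref{lem:lift}(b) gives
$\sum_\varphi\ell_\varphi\le2\pi R/\sin(\alpha/2)$. The same polygon consists
of a path from $p_j$ to $q_j$ and a path back, so Lemma~\ref{lem:lift}(a)
gives $\ell_\varphi\ge2\|h_\varphi(p_j,q_j)\|$ for all $j$ and $\varphi$.
Since each $\varphi$ has at most $2m$ neighbours,
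\[ 4n(R-c)\;\le\;\sum_{j=1}^n\,\sum_{\varphi\sim\theta_j}\ell_\varphi
 \;\le\;2m\sum_\varphi\ell_\varphi\;\le\;\frac{4\pi mR}{\sin(\alpha/2)}. \]
Dividing by $4R$ and letting $R\to\infty$ yields $n\le N$.

Finally, select an edge of a prototile. Up to translation, there are at most
two copies of the prototile in which this edge has a given direction, one the
mirror image of the other. This leaves at most $2N$ orientations.
\end{proof}

\section{Remarks}

In \cite[Section~3]{FH} it is left open whether the number of orientations
has a bound of smaller order than $(2m)^k$, where
$k=\lceil2\pi/\alpha\rceil$. As $\alpha\le\pi/2$, we have
$\sin(\alpha/2)\ge\sqrt2\,\alpha/\pi$, so Theorem~\ref{thm:main} gives the
bound $2N<3mk$.

The bound on the number of directions can be attained. Let $r\ge5$ be odd, and
let $u_j$ be the unit vector at angle $2\pi j/r$. Fill each sector between
$u_j$ and $u_{j+1}$ with translates of the rhomb spanned by these two vectors.
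This tiling has $m=1$ and $\alpha=2\pi/r$, and $r$ directions occur in it
because $r$ is odd. From $\sin t>t-t^3/6$ we get $N=\pi/\sin(\pi/r)<r+1$, so
$r=\lfloor N\rfloor$.

The factor $m$ is needed as well. Let $m$ be odd and let $\varepsilon>0$ be
small. For $j=1,3,\ldots,r-2$, replace the ray along $u_j$ by a polygonal line
of unit steps which deviate from $u_j$ by angles $i\varepsilon$, using all
integers $i$ with $|i|\le(m-1)/2$. Keep the other rays. Parametrise the $r$
lines by arc length as $A_j$, with $j$ taken modulo $r$. The map
\[ su_j+tu_{j+1}\mapsto A_j(s)+A_{j+1}(t)\qquad(s,t\ge0) \]
differs from the identity by a contraction, so it is a homeomorphism of the
plane. It turns the previous tiling into a rhomb tiling with $m$ prototiles
and more than $m(r-1)/2$ directions, while $N<m(r+1)$.

The theorem in \cite{FH} is stated for vertex-to-vertex tilings, and a
dissection of the tiles is proposed there for the other cases. Our proof needs
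no such reduction. It does not refer to edge lengths either. The bound $N$ on
the number of directions thus holds for every locally finite parallelogram
tiling whose non-obtuse angles take $m$ values, the smallest being $\alpha$.
On the other hand, we have bypassed the Travel Lemma of \cite{FH} and do not
obtain a new proof of it.

\end{document}
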